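\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ba}{\mathbf a}
\newcommand{\bn}{\mathbf n}
\newcommand{\bh}{\mathbf h}
\newcommand{\tn}[1]{\|#1\|_{\T}}

\begin{document}

\title[Sharpness of the homogeneous dimension for random walks]
{Sharpness of the homogeneous dimension in spectral multiplier theorems for random walks}
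\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a symmetric random walk on a group of polynomial growth of degree $Q$, the general spectral multiplier theorems require more than $Q|1/p-1/2|$ derivatives. For sub-Laplacians on Heisenberg groups, and on all non-abelian two-step groups, the corresponding exponent is known to be too large. We prove that for random walks it cannot be lowered. Let $\Gamma$ be any group of polynomial growth and $\HH_n$ a discrete Heisenberg group. For a suitable finite group $\Sigma$, the group $\Gamma\times\HH_n\times\Sigma$ carries finitely supported symmetric walks whose critical index is arbitrarily close to $Q|1/p-1/2|$, for all $p$ at once. It also carries a walk with finite moments of all orders whose index equals this number. The same holds for the growth of the Schr\"odinger group on $\ell^p$, and Bochner--Riesz summability on $\ell^1$ can require order $(Q-1)/2$.
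\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finitely generated group. We call a probability measure $\mu$ on $G$ \emph{admissible} if it is symmetric, its support generates $G$, and all its moments with respect to the word length are finite. The Markov operator $Af=\mu*f$ is a self-adjoint contraction on $\ell^2(G)$, so the spectral theorem defines $F(A)$ for every bounded Borel function $F$. The spectral multiplier problem asks how smooth $F$ must be for $F(A)$ to be bounded on $\ell^p(G)$.

Suppose that $G$ has polynomial growth of degree $Q$. Then $G$ is a space of homogeneous type with homogeneous dimension $Q$. Put $\sigma_p=|1/p-1/2|$. For $1\le p\le\infty$,
\begin{align}
\|e^{itA}\|_{p\to p}&\le C(1+|t|)^{Q\sigma_p},\label{up1}\\
\|F(A)\|_{p\to p}&\le C\|F\|_{W^{s,\infty}},\qquad s>Q\sigma_p .\label{up2}
\end{align}
Estimates of this kind go back to Dixmier \cite{Di}. The two above follow from the results of Chen, Ouhabaz, Sikora and Yan \cite[Theorems 3.4 and 4.1, Remark 4.3]{COSY}, applied to the operator $A+2I$, which is invertible on every $\ell^p$. For finitely supported $\mu$, Alexopoulos \cite{A1,A2} proved a Mihlin--H\"ormander theorem for $I-A$ with $s>Q/2$. The paper \cite{COSY} also contains sharp results for the simple random walk on $\Z^n$, where $Q=n$.

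On non-abelian groups there is good reason to doubt that $Q$ is the right parameter. For sub-Laplacians on stratified Lie groups the condition $s>Q/2$ is due to Christ \cite{Ch} and to Mauceri and Meda \cite{MaMe}; see \cite{DOS} for a general framework. M\"uller and Stein \cite{MS} and Hebisch \cite{He} discovered that on Heisenberg groups $Q$ can be replaced by the smaller topological dimension $d$. The exponent $d/2$ cannot be improved \cite{MS,MMN}. Martini and M\"uller \cite{MM} showed that the critical index is strictly less than $Q/2$ for every homogeneous sub-Laplacian on every non-abelian two-step group. Recent sharp results include \cite{MNSS} on Bochner--Riesz means and \cite{HY} on the Engel group. Since a random walk on a nilpotent group has a sub-Laplacian as its scaling limit, one might expect a similar improvement of \eqref{up1} and \eqref{up2}. To our knowledge these bounds have not been shown to be sharp on any group that is not virtually abelian.

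\subsection{The main results}
We show that no such improvement holds. Define
\begin{align*}
\tau_p(\mu)&=\limsup_{t\to\infty}\frac{\log\|e^{itA}\|_{p\to p}}{\log t},\\
s_p(\mu)&=\inf\{s>0:\ F(A)\text{ is bounded on }\ell^p\text{ for every }F\in W^{s,\infty}(\R)\}.
\end{align*}
Both numbers are at most $Q\sigma_p$. Let $\HH_n$ be the discrete Heisenberg group. It is generated by $x_1,y_1,\dots,x_n,y_n$ and a central element $z$, with $[x_i,y_i]=z$ and all other pairs of generators commuting. Its degree of growth is $2n+2$, and it is a lattice in a Lie group of dimension $d=2n+1$.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated group of polynomial growth, possibly trivial, and let $n\ge1$. There is a finite nilpotent group $\Sigma$ such that the following holds on $G=\Gamma\times\HH_n\times\Sigma$, whose degree of growth we denote by $Q$.
\begin{itemize}
\item[(i)] For every $\delta>0$ there is a finitely supported admissible measure $\mu$ with
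\[
Q\sigma_p-\delta\le\tau_p(\mu)\le s_p(\mu)\le Q\sigma_p\qquad\text{for all }1\le p\le\infty .
\]
Moreover, if the Bochner--Riesz means $\big(I-(I-A)/R\big)_+^\kappa$, $R>0$, are uniformly bounded on $\ell^1(G)$, then $\kappa\ge(Q-1)/2-\delta$.
\item[(ii)] There is an admissible measure for which the same conclusions hold with $\delta=0$.
\end{itemize}
\end{theorem}

Thus the exponents in \eqref{up1} and \eqref{up2} are optimal on all these groups, and so is the condition $s>Q/2$ of Alexopoulos (Corollary \ref{cor}). For example, on a finite extension of $\HH_1$ a finitely supported walk can require almost $2$ derivatives, while the sub-Laplacian on the ambient Lie group requires only $3/2$. The factor $\Gamma$ is arbitrary, so the result covers nilpotent groups of every step, and every group of polynomial growth is a direct factor of a group on which the bounds are optimal.

The theorem does not cover every group of polynomial growth, because the proof uses both factors $\HH_n$ and $\Sigma$. The measures come from an explicit finite-dimensional family, but the parameters are selected by a probabilistic argument.

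We describe the mechanism. The factor $\Sigma$ lets us work with matrix-valued convolutions, that is, with a particle that has finitely many internal levels. On alternate levels the particle moves ballistically along $y_1$ and along $x_1$. Consecutive levels are coupled by a central element whose symbol $\eps(\theta)$ vanishes to high order at $\theta=0$. When $\eps(\theta)$ is about $T^{-1/2}$, the particle changes level a bounded number of times up to time $T$. Its path is then a polygon with sides of length about $T$, and the endpoints of such polygons fill a ball of volume about $T^4$ in $\HH_1$. The flatness of $\eps$ makes the set of these frequencies $\theta$ large, so restricting to it costs only a small power of $T$. To spread the particle over $\Gamma$ as well, we use the motion along $x_1$ as a clock that drives a sequence of unitary convolutions on $\Gamma$. A fourth moment estimate shows that interference does not concentrate the wave.

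Several ingredients are classical. The scaling $\eps^2T\sim1$ is the weak coupling scaling of van Hove \cite{vH}, and we sum the perturbation series by the factorization method of Kato \cite{Ka}. Using a moving particle as a clock is an idea of Feynman \cite{Fe}. The unitary convolutions are coined quantum walks, whose stationary phase analysis appears in \cite{ABNVW}. The fourth moment computations follow the pattern of Zygmund \cite{Zy}. The Weyl differencing in Section \ref{sec:anti} is a simple relative of the nilpotent circle method of \cite{IMMS}.

\subsection{Notation and assumptions}\label{sec:not}
We write $\T=\R/2\pi\Z$, $\tn{\vartheta}=\operatorname{dist}(\vartheta,2\pi\Z)$ and $[g,h]=ghg^{-1}h^{-1}$. Convolution is written as a product, and group elements are identified with point masses. Functions on groups may take values in the algebra $M_D$ of complex $D\times D$ matrices, which carries the Hilbert--Schmidt norm $|\cdot|$. We put $f^*(g)=f(g^{-1})^*$. A function is \emph{rapidly decreasing} if all its moments are finite. The symbol $\|f\|_p$ always denotes the $\ell^p$ norm of the function $f$.

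Throughout, $T$ is a large integer. Constants $C,c>0$ and the deterministic quantities $o(1)$, as $T\to\infty$, are uniform in all frequencies, energies and random parameters.

By Gromov's theorem \cite{Gr}, $\Gamma$ has a nilpotent subgroup $\Gamma_0$ of finite index. We fix
\[
N=\Gamma_0\times\HH_n,\qquad x=x_1,\quad y=y_1,\qquad N_0=\Gamma_0\times\langle z,\ x_i,y_i:i\ge2\rangle .
\]
The subgroup $N_0$ commutes with $x$ and $y$. The nilpotent group $\Lambda=N_0/\langle z\rangle$ is isomorphic to $\Gamma_0\times\Z^{2n-2}$ and has degree of growth
\[
Q_0=Q-4 .
\]
Fix a section $\gamma\mapsto\tilde\gamma$ from $\Lambda$ to $N_0$. Each element of $N$ is uniquely of the form $\tilde\gamma\,y^bx^az^u$ with $\gamma\in\Lambda$ and $a,b,u\in\Z$. From now on $n$ is free to be used as an index.

\section{Preliminary results}

\subsection{From matrix-valued convolutions to random walks}

\begin{lemma}\label{transfer}
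For each $D\ge1$ there is a finite nilpotent group $\Sigma$ with the following property. Let $G_0$ be a finitely generated group of polynomial growth, and let $B:G_0\to M_D$ be rapidly decreasing with $B=B^*$. Then there are $c_0>0$ and an admissible measure $\mu$ on $G_0\times\Sigma$, finitely supported if $B$ is, such that
\[
\|e^{-itc_0B}\|_p\le C\|e^{-it\mu}\|_p,\qquad
\|(c_0B-\zeta)^{-1}\|_1\le C\|(\mu-\zeta)^{-1}\|_1<\infty
\]
for $t\in\R$, $1\le p\le2$ and $\zeta\notin\R$.
\end{lemma}

\begin{proof}
Adding zero rows and columns to $B$, we may assume that $D$ is an odd prime. Let $\Sigma$ be the Heisenberg group over $\Z/D\Z$ and $\rho$ its irreducible Schr\"odinger representation on $\C^D$. Since $\rho(\Sigma)$ contains $e^{2\pi i/D}I$, its real span is all of $M_D$. The map
\[
\rho(f)(g)=\sum_{h\in\Sigma}f(g,h)\rho(h)
\]
is a unital $*$-homomorphism from $\ell^1(G_0\times\Sigma)$ to $\ell^1(G_0;M_D)$. It is bounded in every $\ell^p$ norm, and it annihilates functions that do not depend on $h$.

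Choose a real function $f$ with $\rho(f)=B$ and $|f(g,h)|\le C|B(g)|$. Replacing $f$ by $(f+f^*)/2$, we may assume that $f$ is symmetric. Let $S$ be a finite symmetric generating set of $G_0$ containing the identity, and put
\[
\mu(g,h)=c_0\Big(f(g,h)+\max_{h'}|f(g,h')|+\one_S(g)\Big),
\]
with $c_0$ chosen to make the total mass one. Then $\mu$ is admissible and $\rho(\mu)=c_0B$. By \eqref{up1} and the Laplace transform, $\mu-\zeta$ is invertible in $\ell^1$. Applying $\rho$ gives both inequalities.
\end{proof}

\subsection{Two elementary estimates}
For an integer $H\ge1$ put $\Upsilon_H(\vartheta)=\min\{1,(H\tn{\vartheta})^{-1}\}$.

\begin{lemma}\label{fejer}
There are coefficients $0\le\upsilon_l\le CH^{-1}\log(2H)$ such that
$\Upsilon_H(\vartheta)\le\sum_{|l|<H}\upsilon_le^{il\vartheta}$ for all $\vartheta$.
\end{lemma}

\begin{proof}
The Fej\'er kernel $\sum_l(1-|l|/H')_+e^{il\vartheta}$ is non-negative, and it is at least $cH'$ when $\tn\vartheta\le\pi/H'$. Sum these kernels over dyadic $H'\le H$ and multiply by $C/H$.
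\end{proof}

The next count will control the spreading in the direction of $z$. Let $a_1,\dots,a_4\in[T,2T]$ be integers with $a_1+a_2=a_3+a_4$. Put
\[
\mathcal V(a_1,\dots,a_4)=\int\min\big\{1,|a_1\theta_1+a_2\theta_2-a_3\theta_3-a_4\theta_4|^{-1}\big\}\,d\theta_1d\theta_2d\theta_3 ,
\]
where $\theta_4=\theta_1+\theta_2-\theta_3$, and the integral is over the set where all $\theta_i\in(0,1)$ and $\tn{a_i\theta_i-a_j\theta_j}\le4/T$ for all $i,j$.

\begin{lemma}\label{count}
The sum of $\mathcal V$ over all such quadruples is at most $CT^{-1}\log^3T$.
\end{lemma}

\begin{proof}
Let $h=a_1-a_3$ and $h'=a_1-a_4$. Suppose first that $hh'\ne0$. We use the variables $v_i=a_i\theta_i-a_4\theta_4$, $i=1,2,3$. The Jacobian of this linear substitution is
\[
a_1a_2a_3a_4\Big(\frac1{a_3}+\frac1{a_4}-\frac1{a_1}-\frac1{a_2}\Big)=-(a_1+a_2)hh',
\]
and the integrand is $\min\{1,|v_1+v_2-v_3|^{-1}\}$. The point $v$ lies in $[-2T,2T]^3$, and each of its coordinates is within $4/T$ of $2\pi\Z$. The integral in $v$ is therefore at most $CT^{-3}\cdot T^2\log T$. Hence $\mathcal V\le CT^{-2}|hh'|^{-1}\log T$. Summing over $a_1,h,h'$ gives the required bound.

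If $h=0$, then $a_2=a_4$. We use the variables $\Delta=\theta_1-\theta_3$, $\theta_1$ and $\theta_4$. The integrand is $\min\{1,|h'\Delta|^{-1}\}$. The condition $\tn{a_1\Delta}\le4/T$ confines $\Delta$ to intervals of length $O(T^{-2})$ centred at the points $2\pi l/a_1$, $|l|\le T$. So the integral in $\Delta$ is at most $CT^{-1}(1+|h'|)^{-1}\log T$. For fixed $\theta_4$, the condition $\tn{a_1\theta_1-a_4\theta_4}\le4/T$ confines $\theta_1$ to a set of measure $O(1/T)$. Summing over $a_1$ and $h'$ gives $CT^{-1}\log^2T$. The case $h'=0$ is symmetric.
\end{proof}

\subsection{Anti-concentration in nilpotent groups}\label{sec:anti}
In this subsection $Q_0>0$. Let $\Lambda=\Lambda_1\supset\Lambda_2\supset\cdots$ be the lower central series, and let $d_j$ be the rank of $\Lambda_j/\Lambda_{j+1}$. Then $Q_0=\sum_jjd_j$ by \cite{Ba}. We say that a finite sequence in $\Lambda$ is \emph{in general position} if any $d_1$ of its terms generate a subgroup of finite index in $\Lambda/\Lambda_2$. Vandermonde vectors provide such sequences of any length.

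\begin{proposition}\label{anti}
There is an integer $m_0$, depending only on $\Lambda$, with the following property. Let $g_1,\dots,g_{m_0}$ be in general position and let $u_0,\dots,u_{m_0}\in\Lambda$ be arbitrary. Let $n_1,\dots,n_{m_0}$ be independent, each uniform on an interval containing at least $H$ integers. Then for every $\delta>0$,
\[
\PP\big(u_0g_1^{n_1}u_1\cdots g_{m_0}^{n_{m_0}}u_{m_0}=e\big)\le C_\delta H^{-Q_0+\delta},
\]
where $C_\delta$ depends only on $\Lambda$ and $\delta$.
\end{proposition}

We first prove an operator form of Weyl's inequality. Below, $h_1,h_2,\dots$ are independent and uniform on the integers in $(-H,H)$, and
\[
\mathcal D(\vartheta)=\E\,\Upsilon_H(h_1\cdots h_{r-1}\vartheta).
\]

\begin{lemma}\label{weyl}
Suppose that $\Lambda_{r+1}$ is trivial. Let $g_1,\dots,g_r\in\Lambda$, and put $c_1=g_1$ and $c_j=[g_j,c_{j-1}]$. Let $\pi$ be a unitary representation with $\pi(c_r)=e^{i\vartheta}I$, and put $P_j=H^{-1}\sum_{0\le b<H}\pi(g_j^b)$. Then
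\begin{equation}\label{weyl1}
\|P_r\cdots P_1\|^{2^{r-1}}\le C\mathcal D(\vartheta).
\end{equation}
Moreover, for every $\delta>0$,
\begin{equation}\label{weyl2}
\int_\T\mathcal D(\vartheta)^r\,d\vartheta\le C_\delta H^{-r+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
We prove the following claim by downward induction on $j$. Let $q\in\Z$, let $I$ be an interval of at most $H$ integers, let $u_a\in c_j^{qa}\Lambda_{j+1}$ for $a\in I$, and put $S=H^{-1}\sum_{a\in I}\pi(u_a)$. Then
\[
\|P_r\cdots P_{j+1}S\|^{2^{r-j}}\le C\,\E\,\Upsilon_H(qh_j\cdots h_{r-1}\vartheta).
\]
The case $j=q=1$ gives \eqref{weyl1}. For $j=r$ the claim is the bound for a geometric sum.

For $j<r$ write $P=P_{j+1}$, $P'=P_r\cdots P_{j+2}$ and $g=g_{j+1}$. Then
\[
\|P'PS\|^2\le H^{-2}\sum_{a,a'\in I}\|P'P\pi(v)P^*\|,\qquad v=u_au_{a'}^{-1}.
\]
For suitable intervals $I_l$ of at most $H$ integers,
\[
P\pi(v)P^*=H^{-1}\sum_{|l|<H}\Big(H^{-1}\sum_{b\in I_l}\pi([g^b,v])\Big)\pi(vg^l).
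\]
Since $[g^b,v]\in c_{j+1}^{q(a-a')b}\Lambda_{j+2}$, the claim for $j+1$ applies to the inner sums, with $q(a-a')$ in place of $q$. Jensen's inequality in the variable $h_j=a-a'$ completes the induction.

By Lemma \ref{fejer}, the integral in \eqref{weyl2} is at most $C\log^r(2H)$ times the probability that a sum of $r$ independent copies of $h_1\cdots h_r$ vanishes. All $r$ products vanish with probability $O(H^{-r})$. By the divisor bound, a single product takes any prescribed non-zero value with probability $O_\delta(H^{-r+\delta})$. This proves \eqref{weyl2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{anti}]
We may assume that $H$ is a positive integer. The uniform law on an interval of at least $H$ integers is at most twice a mixture of uniform laws on intervals of exactly $H$ integers. So we may assume that each $n_j$ is uniform on $[0,H)$. Moving the $u_j$ to one end replaces the $g_j$ by conjugates, which are still in general position. Let $\mu_j$ be the law of $g_j^{n_j}$. It suffices to find $m_1$ such that
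\begin{equation}\label{coll}
\|\mu_1\cdots\mu_{m_1}\|_2^2\le C_\delta H^{-Q_0+\delta}
\end{equation}
for all sequences in general position. We can then take $m_0=2m_1$ and use the Cauchy--Schwarz inequality.

We prove \eqref{coll} by induction on the nilpotency class $r$, starting from the trivial group. Let $Z=\Lambda_r$, and let $\pi_\chi$ be the representation induced from $\chi\in\widehat Z$. Split the product as $\mu'\mu''$, and let $\bar\mu''$ be the image of $\mu''$ in $\Lambda/Z$. The Fourier transform of $\mu''$ along $Z$ is pointwise at most $\bar\mu''$ in modulus. Hence, by Plancherel's theorem,
\[
\|\mu'\mu''\|_2^2\le\|\bar\mu''\|_2^2\int_{\widehat Z}\|\pi_\chi(\mu')\|^2\,d\chi .
\]
The induction hypothesis controls the first factor. It remains to bound the integral by $C_\delta H^{-rd_r+\delta}$, which is trivial if $d_r=0$.

Let $\mu'$ be a product of $k=rd_r2^{r-1}$ blocks, each consisting of $r$ consecutive groups of $d_1$ factors $\mu_j$. Fix one block $\mathfrak b$. Choose one element $g_j$ from each of its groups, from right to left, and form their iterated commutator as in Lemma \ref{weyl}. Iterated commutators define a surjective homomorphism $(\Lambda/\Lambda_2)^{\otimes r}\to Z$. By general position, $d_r$ of the choices therefore give commutators $c^{(1)},\dots,c^{(d_r)}$ that are linearly independent in $Z$. Write $\chi(c^{(i)})=e^{i\vartheta_i}$. Then $(\vartheta_i)$ is uniformly distributed on $\T^{d_r}$.

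For each of these choices, condition on the variables $n_j$ of the block that were not chosen. Up to a unitary factor, this only replaces the chosen elements by conjugates, which leaves $c^{(i)}$ unchanged. So \eqref{weyl1} gives $\|\pi_\chi(\mathfrak b)\|^{2^{r-1}}\le C\mathcal D(\vartheta_i)$ for every $i$. By \eqref{weyl2},
\[
\int_{\widehat Z}\|\pi_\chi(\mathfrak b)\|^k\,d\chi\le C\prod_{i=1}^{d_r}\int_\T\mathcal D(\vartheta_i)^r\,d\vartheta_i\le C_\delta H^{-rd_r+\delta}.
\]
H\"older's inequality over the $k$ blocks, each of norm at most one, finishes the proof.
\end{proof}

\section{Spreading of quantum walks via fourth moments}

For a finitely supported $f:N_0\to M_2$ and $\theta\in\T$ put
\[
f^\theta(\gamma)=\sum_{u\in\Z}f(\tilde\gamma z^u)e^{iu\theta},\qquad\gamma\in\Lambda .
\]
If $f$ is unitary for convolution, then $\|f^\theta\|_2^2=2$. In this section we construct unitary elements whose products spread over about $T^{Q_0}$ points of $\Lambda$ in time $T$. The spreading is expressed by correlation with a function of small $\ell^4$ norm.

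\begin{theorem}\label{spread}
There are $m\ge1$ and random unitary elements $w_1,\dots,w_m:N_0\to M_2$, supported in a fixed finite set, with the following property. For $\ba\in\Z^m$ let $W_\ba=w_1^{a_1}\cdots w_m^{a_m}$. For every $\ba\in[T,2T]^m$ there is a random finitely supported $V_\ba:N_0\to M_2$ such that, for all $\theta$,
\begin{equation}\label{spread1}
\|V_\ba^\theta\|_2\le C,\qquad
\E\langle W_\ba^\theta,V_\ba^\theta\rangle=c_1,\qquad
\E\|V_\ba^\theta\|_4^4\le T^{-Q_0+o(1)},
\end{equation}
where $c_1>0$ is a constant.
\end{theorem}

If $Q_0=0$, we take $m=1$ and $w_1=V_\ba=I$. For the rest of the section we assume that $Q_0>0$.

\subsection{A preparatory result}
For $\lambda\in[1/3,2/3]$ consider the unitary matrix
\[
w(k,\lambda)=\begin{pmatrix}\lambda e^{ik}&\sqrt{1-\lambda^2}\\-\sqrt{1-\lambda^2}&\lambda e^{-ik}\end{pmatrix}.
\]
Its eigenvalues are $e^{\pm i\Omega}$, where $\Omega(k,\lambda)=\arccos(\lambda\cos k)$. The corresponding spectral projections $P_\pm(k,\lambda)$ are smooth. Fix a non-zero smooth function $0\le\chi\le1$ supported in $[-\pi/4,\pi/4]$. For integers $a\in[T,2T]$ put
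\[
c^\pm_{a,\lambda}(n)=\one_{|n|\le a}\,\frac1{2\pi}\int\chi(k)P_\pm(k,\lambda)e^{\pm ia\Omega(k,\lambda)-ink}\,dk,\qquad c_{a,\lambda}=c^+_{a,\lambda}+c^-_{a,\lambda}.
\]
Since $|\partial_k\Omega|\le\lambda\le2/3$, the integrals are $O(n^{-2})$ for $|n|>a$. Hence the Fourier series $\sum_nc_{a,\lambda}(n)e^{ink}$ is bounded uniformly in $k,a,\lambda$.

\begin{lemma}\label{chirp}
Let $c(n)$ be one matrix entry of $c^+_{a,\lambda}(n)$ or of $c^-_{a,\lambda}(n)$, and let $\lambda$ be uniform on $[1/3,2/3]$. Then for all integers $n,h,h'$,
\[
\Big|\E\,c(n)\,c(n+h+h')\,\overline{c(n+h)}\;\overline{c(n+h')}\Big|\le\frac C{T(T+|hh'|)} .
\]
\end{lemma}

\begin{proof}
We treat the sign $+$; the other sign follows by conjugation and reflection. We may assume that all four arguments lie in $[-a,a]$. We have
\[
\partial_k\Omega=\frac{\lambda\sin k}{\sin\Omega},\qquad
\partial_k^2\Omega=\big(1-(\partial_k\Omega)^2\big)\cot\Omega>0\quad\text{for }|k|<\pi/2 .
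\]
So for $|v|<\lambda$ there is a unique $k_v\in(-\pi/2,\pi/2)$ with $\partial_k\Omega(k_v,\lambda)=v$. If $k_v\in\operatorname{supp}\chi$, then $|v|\le0.9\lambda$. Put $\Phi(v,\lambda)=\Omega(k_v,\lambda)-vk_v$. Stationary phase with parameters \cite[Section 7.7]{Ho} gives
\[
c(n)=a^{-1/2}b_a(n/a,\lambda)\,e^{ia\Phi(n/a,\lambda)}+O(a^{-10}),
\]
where $b_a$ is supported in $|v|\le0.9\lambda$ and is bounded in $C^1$ uniformly in $a$. The error terms are acceptable, since the right side of the asserted inequality is at least $cT^{-3}$.

From $\lambda^2-v^2=\lambda^2(1-\lambda^2)\cos^2k_v/\sin^2\Omega$ we obtain
\[
\partial_\lambda\Phi=-\frac{\cos k_v}{\sin\Omega}=-\frac{\sqrt{\lambda^2-v^2}}{\lambda\sqrt{1-\lambda^2}} .
\]
Therefore $\partial_v^2\partial_\lambda\Phi\ge c$ for $|v|\le0.9\lambda$. The set of $\lambda$ for which all four arguments, divided by $a$, lie in $[-0.9\lambda,0.9\lambda]$ is an interval. On this interval the total phase is
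\[
\Psi(\lambda)=\frac{hh'}a\int_0^1\!\!\int_0^1\partial_v^2\Phi\Big(\frac{n+sh+s'h'}a,\lambda\Big)\,ds\,ds' .
\]
Thus $|\Psi'|\ge c|hh'|/a$ and $|\Psi''|\le C|hh'|/a$. The trivial bound and one integration by parts give $Ca^{-2}\min\{1,a/|hh'|\}$.
\end{proof}

\subsection{Proof of Theorem \ref{spread}}
Let $m=2m_0$, with $m_0$ from Proposition \ref{anti}. Choose $g_1,\dots,g_m\in N_0$ whose images in $\Lambda$ are in general position. Let $\phi_j\in\T$ and $\lambda_j\in[1/3,2/3]$ be independent and uniform. Define $w_j$ by substituting $e^{i\phi_j}g_j$ for $e^{ik}$ in $w(k,\lambda_j)$, and put
\[
V_\ba=\prod_{j=1}^m\Big(\sum_nc_{a_j,\lambda_j}(n)e^{in\phi_j}g_j^n\Big),
\]
with the factors in increasing order of $j$. Each factor has bounded norm in every unitary representation of $N_0$. This gives the first estimate in \eqref{spread1}.

Expand $W_\ba$ in the same way, using the Fourier coefficients $f_{a,\lambda}(n)$ of $w(\cdot,\lambda)^a$. They vanish for $|n|>a$, so Parseval's identity gives
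\[
\sum_nc_{a,\lambda}(n)^*f_{a,\lambda}(n)=\widehat\chi(0)I,\qquad\widehat\chi(0)=\frac1{2\pi}\int\chi .
\]
Averaging over the $\phi_j$ removes all off-diagonal terms from $\langle W_\ba^\theta,V_\ba^\theta\rangle$. The second statement follows, with $c_1=2\widehat\chi(0)^m$.

For the third, write $g_1^{n_1}\cdots g_m^{n_m}=\widetilde{\gamma(\bn)}\,z^{u(\bn)}$. Each entry of $V_\ba^\theta(\gamma)$ is a sum of a bounded number of expressions
\[
\sum_{\bn:\ \gamma(\bn)=\gamma}e^{i\theta u(\bn)}\prod_{j=1}^mc_j(n_j)e^{in_j\phi_j},
\]
where each $c_j$ is as in Lemma \ref{chirp}. It suffices to treat one of them. Expand the fourth power of its modulus. The average over the $\phi_j$ leaves only quadruples of the form $\bn,\ \bn+\bh+\bh',\ \bn+\bh,\ \bn+\bh'$. Averaging over the $\lambda_j$ and summing over $\gamma$, we obtain the upper bound
\[
C\sum_{\bn,\bh,\bh'}\one_{\gamma(\bn+\bh)=\gamma(\bn)}\,\one_{\gamma(\bn+\bh')=\gamma(\bn)}\prod_{j=1}^m\frac1{T(T+|h_jh_j'|)},
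\]
where $|n_j|\le2T$ and $|h_j|,|h_j'|\le4T$. In this range,
\[
\frac1{T+|hh'|}\le C\sum_{H,H'}\frac{\one_{|h|\le H}\one_{|h'|\le H'}}{HH'},
\]
the sum being over the $O(\log^2T)$ dyadic pairs with $1\le H,H'\le8T$ and $HH'\ge T$.

So fix $\bn$ and pairs $(H_j,H_j')$ with $H_jH_j'\ge T$. Let $h_j$ and $h_j'$ be independent and uniform on $[-H_j,H_j]$ and $[-H_j',H_j']$. We must show that
\begin{equation}\label{twoprob}
\PP\big(\gamma(\bn+\bh)=\gamma(\bn)\big)\,\PP\big(\gamma(\bn+\bh')=\gamma(\bn)\big)\le T^{-Q_0+o(1)} .
\end{equation}
Let $H$ be a median of $H_1,\dots,H_m$. At least $m_0$ indices satisfy $H_j\ge H$. At least $m_0$ indices satisfy $H_j\le H$, and hence $H_j'\ge T/H$. In each of the two probabilities, keep $m_0$ such indices, condition on the other variables and apply Proposition \ref{anti}. For small $\delta>0$ the two probabilities are at most $C_\delta H^{-Q_0+\delta}$ and $C_\delta(T/H)^{-Q_0+\delta}$; the second bound is trivial if $H>T$. This proves \eqref{twoprob} and the theorem. \qed

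\section{Lower bounds via weak coupling}

Let $m$ be as in Theorem \ref{spread}, and put $L=2m+1$ and $D=2(L+1)$. The following theorem is the core of the paper. We use the convention $1/\infty=0$.

\begin{theorem}\label{core}
For each $\nu\in\{1,2,\dots\}\cup\{\infty\}$ there is a rapidly decreasing $B=B^*:N\to M_D$, finitely supported if $\nu<\infty$, with the following properties.
\begin{itemize}
\item[(a)] If $\tau\ge0$ and $\|e^{-itB}\|_{4/3}\le C(1+t)^\tau$ for all $t\ge0$, then $\tau\ge\dfrac Q4-\dfrac1{4\nu}$.
\item[(b)] If $\|(B-E-i/T)^{-1}\|_1\le CT^\tau$ for all $E\in[1/2,1]$ and all large $T$, then $\tau\ge\dfrac{Q+1}2-\dfrac1{2\nu}$.
\end{itemize}
\end{theorem}

We define a random element $B$ and show that it has these properties with positive probability. The proof is completed in Section \ref{sec:core}, after three lemmas.

\subsection{The model}
Let $\alpha_1,\dots,\alpha_{m+1},\psi_0,\dots,\psi_m\in\T$ and $\beta\in[0,1]$ be uniform. They are independent of each other and of the random parameters in Theorem \ref{spread}. We identify smooth functions of $\theta\in\T$ with rapidly decreasing functions on $\langle z\rangle$ through $z\leftrightarrow e^{i\theta}$. For $\nu<\infty$ put
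\[
\eps(\theta)=(2-2\cos\theta)^\nu,\qquad e_\beta(\theta)=\sum_{l=0}^{20\nu}\binom\beta l(e^{i\theta}-1)^l .
\]
For $\nu=\infty$ put $\eps(\theta)=\exp(-1/(1-\cos\theta))$ and $e_\beta=e^{i\beta\varphi}$, where $\varphi$ is a smooth real periodic function with $\varphi(\theta)=\theta$ on $[0,1]$.

With $w_{m+1}=I$, define the $M_2$-valued elements
\[
Y_j=e^{i\psi_j}yI\quad(0\le j\le m),\qquad X_1=e^{i\alpha_1}e_\beta\,xw_1,\qquad X_j=e^{i\alpha_j}xw_j\quad(2\le j\le m+1).
\]
Put $B_{2j}=Y_j+Y_j^*$ and $B_{2j-1}=X_j+X_j^*$, and let
\[
B=\begin{pmatrix}B_0&\eps&&\\\eps&B_1&\ddots&\\&\ddots&\ddots&\eps\\&&\eps&B_L\end{pmatrix}.
\]
Note that $B$ does not depend on $T$.

For $f\in\ell^2(N;M_2)$ define
\[
\hat f(\gamma,a;\theta,\omega)=\sum_{b,u}f(\tilde\gamma y^bx^az^u)e^{i(b\omega+u\theta)},\qquad
\|f\|_\theta^2=\frac1{2\pi}\int_\T\sum_{\gamma,a}|\hat f(\gamma,a;\theta,\omega)|^2\,d\omega .
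\]
Let $\langle\cdot,\cdot\rangle_\theta$ be the corresponding inner product. Then $\langle f,f'\rangle=\frac1{2\pi}\int_\T\langle f,f'\rangle_\theta\,d\theta$.

Let $\mathcal H_\theta\cong\ell^2(\Lambda)$ be the representation of $N_0$ induced from the character $z\mapsto e^{i\theta}$. We define a representation $\pi_{\theta,\omega}$ of $N$ on $\ell^2(\Z;\mathcal H_\theta)$ by letting $N_0$ act on the values and setting
\[
(x\xi)(n)=\xi(n+1),\qquad(y\xi)(n)=e^{i(\omega+n\theta)}\xi(n).
\]
Let $\xi_1,\xi_2\in\ell^2(\Z;\mathcal H_\theta)\otimes\C^2$ be the two basis vectors located at $n=0$ and at the identity of $\Lambda$. For $f\in\ell^1(N;M_2)$ we have
\begin{equation}\label{row}
\sum_{\gamma,a}|\hat f(\gamma,a;\theta,\omega)|^2=\sum_{i=1}^2\|\pi_{\theta,\omega}(f)^*\xi_i\|^2 .
\end{equation}

We shall only use frequencies $\theta$ for which the coupling is slightly smaller than $T^{-1/2}$. Put
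\begin{gather*}
\eps_T=T^{-1/2}(\log T)^{-L-3},\qquad J_0=\{\theta\in(0,1):\eps_T\le\eps(\theta)\le2\eps_T\},\\
J=\Big\{\theta\in J_0:\ \tn{q\theta}\ge\frac1{10T}\ \text{ for }1\le q\le T\Big\}.
\end{gather*}
The interval $J_0$ has length $T^{-1/(4\nu)+o(1)}$. The condition for a given $q$ removes measure at most $(q|J_0|/2\pi+2)/(5qT)$. Summing over $q$ shows that $|J|\ge|J_0|/2$ for large $T$. Together with Taylor's formula, this gives
\begin{equation}\label{J}
|J|=T^{-1/(4\nu)+o(1)},\qquad|e_\beta(\theta)-e^{i\beta\theta}|\le CT^{-5}\quad(\theta\in J).
\end{equation}

For $E\in[1/2,1]$ let $\vartheta_E=\arccos(E/2)$ and
\[
r(\vartheta)=r_E(\vartheta)=\frac1{2\cos\vartheta-E-i/T}=\sum_{a\in\Z}\hat r(a)e^{ia\vartheta}.
\]
Here $\hat r(a)=\zeta^{|a|}/(\zeta-\zeta^{-1})$, where $\zeta+\zeta^{-1}=E+i/T$ and $|\zeta|<1$. The quantities $T(1-|\zeta|)$ and $|\zeta-\zeta^{-1}|$ are bounded above and below by positive constants. Also
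\begin{equation}\label{rbound}
|r(\vartheta)|\le CT\big(\Upsilon_T(\vartheta-\vartheta_E)+\Upsilon_T(\vartheta+\vartheta_E)\big).
\end{equation}
Let $r'$ be equal to $r$ on the arc $\tn{\vartheta-\vartheta_E}\le1/T$ and zero elsewhere. Then $|r|\le T$, and each of the four quantities
\begin{equation}\label{four}
\int_\T|r|^2,\qquad\int_\T|r'|^2,\qquad\sum_a|\hat r(a)|^2,\qquad\sum_{T\le a\le2T}|\hat r(a)|^2
\end{equation}
lies between $cT$ and $CT$.

\subsection{Preparatory results}
Let $R_E$ be the $(0,L)$ block of $(B-E-i/T)^{-1}$. It belongs to $\ell^1(N;M_2)$ by Lemma \ref{transfer}. Define $\Pi_E$ for $\theta\in J$ by
\begin{equation}\label{Pi}
\widehat\Pi_E(\gamma,a;\theta,\omega)=\sum_{a_1+\dots+a_{m+1}=a}e^{i\beta a_1\theta}
\prod_{j=0}^mr(\omega+\psi_j+A_j\theta)\prod_{j=1}^{m+1}\hat r(a_j)e^{ia_j\alpha_j}\;W_\ba^\theta(\gamma),
\end{equation}
where $\ba=(a_1,\dots,a_m)$, $A_0=0$ and $A_j=a_1+\dots+a_j$. The $w_j$ commute with $x$ and $y$, and $x^ayx^{-a}=z^ay$. Hence \eqref{Pi} is the transform of the ordered product of the resolvents of $B_0,\dots,B_L$ at $E+i/T$, with $e_\beta(\theta)$ replaced by $e^{i\beta\theta}$.

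\begin{lemma}\label{born}
For $\theta\in J$,
\[
\|R_E+\eps(\theta)^L\Pi_E\|_\theta\le C\eps_T^LT^{(L+1)/2}(\log T)^{-1}.
\]
\end{lemma}

\begin{proof}
We work in the representation $\pi_{\theta,\omega}$. By \eqref{J}, replacing $e_\beta(\theta)$ by $e^{i\beta\theta}$ changes the resolvent by $O(T^{-3})$ in operator norm. This is negligible, since $\eps_T^LT^{(L+1)/2}=T^{1/2+o(1)}$. After the replacement all the $X_j$ and $Y_j$ are unitary.

Write $(B_j-E-i/T)^{-1}=M_jO_jM_j$, where $M_j$ is the square root of the modulus of this resolvent and $O_j$ is unitary. Then $\|M_j\|\le T^{1/2}$. We claim that
\begin{equation}\label{MM}
\|M_{2j}M_{2j'-1}\|^2\le CT\log^2T\qquad\text{for all }j,j'.
\end{equation}
The operator $M_{2j}^2$ is multiplication by $b_n=|r(\omega+\psi_j+n\theta)|$. Any $T$ consecutive points $n\theta$ are $1/(10T)$-separated in $\T$, so \eqref{rbound} gives
\[
\sum_{|n'-n|<T}b_{n'}\le CT\log T\qquad\text{for every }n.
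\]
By \eqref{rbound} and Lemma \ref{fejer}, we have the operator inequality
\[
M_{2j'-1}^2\le\sum_{|l|<T}q_lX_{j'}^l\qquad\text{with }|q_l|\le C\log T .
\]
The operator $X_{j'}$ is a shift in $n$ times a unitary acting on the values. So $M_{2j}M_{2j'-1}^2M_{2j}$ is dominated by an operator whose $(n,n')$ block has norm at most $C\log T\,(b_nb_{n'})^{1/2}\one_{|n-n'|<T}$. Schur's test with the weight $b_n^{1/2}$ gives \eqref{MM}.

Let $M$ and $O$ be the block diagonal operators with entries $M_j$ and $O_j$. Let $S$ be the adjacency matrix of the path $0,1,\dots,L$. By \eqref{MM}, $\|MSM\|\le CT^{1/2}\log T$, and so $\eps(\theta)\|MSM\|\to0$ as $T\to\infty$. Hence
\[
(B-E-i/T)^{-1}=\sum_{k\ge0}(-\eps(\theta))^k\,MO\,(MSMO)^k\,M .
\]
In the $(0,L)$ block the terms with $k<L$ vanish. The term with $k=L$ is $-\eps(\theta)^L\Pi_E$, since $L$ is odd. The adjoint of the remainder, applied to $\xi_i$, has norm at most
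\[
CT^{1/2}\big(\eps_TT^{1/2}\log T\big)^{L+1}|r(\omega+\psi_0)|^{1/2}.
\]
Now use \eqref{row} and $\int_\T|r|\le C\log T$. The remainder has $\|\cdot\|_\theta$ norm at most $CT^{1/2}(\eps_TT^{1/2})^{L+1}(\log T)^{L+3/2}$, and the lemma follows from the choice of $\eps_T$.
\end{proof}

We next define a test function $K_E\in\ell^2(N;M_2)$. For $\theta\notin J$ we put $\widehat K_E=0$. For $\theta\in J$ we define $\widehat K_E$ by formula \eqref{Pi} with three changes: the factors $r(\omega+\psi_j+A_j\theta)$ are replaced by $r'(\omega+\psi_j+A_j\theta)$; the sum is restricted to $a_1,\dots,a_{m+1}\in[T,2T]$; and $W_\ba$ is replaced by $V_\ba$.

The definition of $J$ has the following consequence.
\begin{equation}\label{paths}
\text{For fixed }\theta\in J\text{ and }\omega,\text{ only }O(1)\text{ vectors }\ba\text{ contribute to }\widehat K_E .
\end{equation}
Indeed, once $a_1,\dots,a_{j-1}$ are fixed, at most $21$ integers $a_j\in[T,2T]$ place $\omega+\psi_j+A_j\theta$ in the support of $r'$.

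\begin{lemma}\label{second}
For $\theta\in J$,
\[
\|K_E\|_\theta^2\le CT^{L+1},\qquad\E\|\Pi_E\|_\theta^2\le CT^{L+1},\qquad\E\langle\Pi_E,K_E\rangle_\theta\ge cT^{L+1}.
\]
\end{lemma}

\begin{proof}
Recall that $L+1=2m+2$. The function $\widehat K_E$ vanishes unless $\omega$ lies in an arc of length $2/T$ and $a$ takes one of $O(T)$ values. The first bound therefore follows from \eqref{paths}, \eqref{spread1}, $|r'|\le T$ and $|\hat r|\le C$.

In the other two expressions, averaging over the $\alpha_j$ leaves only the terms in which the two sequences $(a_1,\dots,a_{m+1})$ coincide. Averaging over the $\psi_j$ and the parameters of Theorem \ref{spread} then gives, respectively,
\[
2\Big(\frac1{2\pi}\int_\T|r|^2\cdot\sum_a|\hat r(a)|^2\Big)^{m+1}\quad\text{and}\quad
c_1\Big(\frac1{2\pi}\int_\T|r'|^2\cdot\sum_{T\le a\le2T}|\hat r(a)|^2\Big)^{m+1}.
\]
Now apply \eqref{four}.
\end{proof}

Put $\mathcal K_t=\int_{1/2}^1e^{-itE}K_E\,dE$.

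\begin{lemma}\label{fourth}
We have
\begin{align}
\E\|K_E\|_4^4&\le T^{2L+2-Q+o(1)},\label{f1}\\
\E\,\frac1T\int_0^\infty e^{-t/T}\|\mathcal K_t\|_4^4\,dt&\le T^{2L-Q+o(1)}.\label{f2}
\end{align}
\end{lemma}

\begin{proof}
It suffices to treat one matrix entry, for which we keep the same notation. Put
\[
\mathcal I(E_1,\dots,E_4)=\E\sum_{g\in N}K_{E_1}(g)K_{E_2}(g)\overline{K_{E_3}(g)}\;\overline{K_{E_4}(g)} .
\]
We first show that
\begin{equation}\label{I}
|\mathcal I|\le T^{2L+2-Q+o(1)},\qquad\mathcal I=0\ \text{ unless }\ |\vartheta_{E_1}+\vartheta_{E_2}-\vartheta_{E_3}-\vartheta_{E_4}|\le4/T .
\end{equation}

Write $g=\tilde\gamma y^bx^az^u$. The sum over $b$ and $u$ becomes an integral of the four transforms over
\[
\theta_1+\theta_2=\theta_3+\theta_4,\qquad\omega_1+\omega_2=\omega_3+\omega_4 .
\]
The first relation holds in $\R$, because $J\subset(0,1)$. On the support of the integrand,
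\begin{equation}\label{omega}
\tn{\omega_i+\psi_0-\vartheta_{E_i}}\le1/T,\qquad i=1,\dots,4 .
\end{equation}
This gives the second assertion in \eqref{I}.

Expand the four transforms, and let $a^{(i)}$ denote the value of $a_1$ in the $i$th factor. Averaging over $\alpha_1$ imposes $a^{(1)}+a^{(2)}=a^{(3)}+a^{(4)}$. Averaging over $\beta$ produces a factor of modulus at most
\[
C\min\big\{1,|a^{(1)}\theta_1+a^{(2)}\theta_2-a^{(3)}\theta_3-a^{(4)}\theta_4|^{-1}\big\}.
\]
After these two averages we take absolute values and bound the remaining contributions in the following order.
\begin{enumerate}
\item By H\"older's inequality and \eqref{spread1}, the product of the four factors $V_\ba^{\theta_i}(\gamma)$, summed over $\gamma$ and averaged over the parameters of Theorem \ref{spread}, is at most $T^{-Q_0+o(1)}$.
\item The factors $r'$ and $\hat r$ contribute at most $CT^{4(m+1)}=CT^{2L+2}$.
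\item By \eqref{paths}, there are $O(1)$ choices of $a_2,\dots,a_m$ in each factor. There are $O(T)$ values of $a$, and $a$ then determines $a_{m+1}$ in each factor.
\item The support of the factor with $j=1$, together with \eqref{omega}, forces
\[
\tn{a^{(i)}\theta_i+\psi_1-\psi_0}\le2/T\qquad\text{for all }i.
\]
Averaging over $\psi_1$ gives a factor $O(1/T)$ and the conditions $\tn{a^{(i)}\theta_i-a^{(j)}\theta_j}\le4/T$.
\item By \eqref{omega}, the integrals in $\omega_1,\omega_2,\omega_3$ give a factor $O(T^{-3})$.
\end{enumerate}
What is left is at most the sum in Lemma \ref{count}, which is $O(T^{-1}\log^3T)$. Altogether,
\[
|\mathcal I|\le T^{-Q_0+o(1)}\cdot T^{2L+2}\cdot T\cdot T^{-1}\cdot T^{-3}\cdot T^{-1}.
\]
Since $Q=Q_0+4$, this proves \eqref{I}. Taking all four energies equal gives \eqref{f1}.

For \eqref{f2}, extend the integral in $t$ to $\R$ with the weight $e^{-|t|/T}$ and expand the fourth power. This gives the bound
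\[
C\int_{[1/2,1]^4}\frac{|\mathcal I(E_1,\dots,E_4)|}{1+T^2(E_1+E_2-E_3-E_4)^2}\,dE_1\cdots dE_4 .
\]
We change variables to $\vartheta_i=\vartheta_{E_i}$ and put $h=\vartheta_3-\vartheta_1$ and $h'=\vartheta_4-\vartheta_1$. By \eqref{I}, only the set where $\vartheta_2=\vartheta_1+h+h'+O(1/T)$ contributes. The second derivative of the cosine is at most $-1/5$ on a neighbourhood of the range of the $\vartheta_i$. Hence
\[
|E_1+E_2-E_3-E_4|\ge c|hh'|-C/T .
\]
The integral is therefore at most
\[
T^{2L+2-Q+o(1)}\cdot\frac1T\int_{-1}^1\!\int_{-1}^1\frac{dh\,dh'}{1+T^2h^2h'^2}\le T^{2L-Q+o(1)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{core}}\label{sec:core}
Put
\[
\mathcal C=\int_{1/2}^1\langle R_E,K_E\rangle\,dE,\qquad
\mathcal C_0=\frac1{2\pi}\int_{1/2}^1\int_J\eps(\theta)^L\langle\Pi_E,K_E\rangle_\theta\,d\theta\,dE .
\]
By \eqref{J}, the natural size of these quantities is
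\[
\mathcal M=\eps_T^LT^{L+1}|J|=T^{\frac L2+1-\frac1{4\nu}+o(1)} .
\]
Lemma \ref{second} and Minkowski's inequality give $\E\,\mathcal C_0\ge c\mathcal M$ and $\E|\mathcal C_0|^2\le C\mathcal M^2$. Lemmas \ref{born} and \ref{second} give $|\mathcal C+\mathcal C_0|\le C\mathcal M/\log T$. By the Paley--Zygmund inequality,
\begin{equation}\label{good1}
|\mathcal C|\ge T^{\frac L2+1-\frac1{4\nu}+o(1)}
\end{equation}
with probability bounded below independently of $T$. By Lemma \ref{fourth} and Markov's inequality, with probability $1-O(1/\log T)$ we have
\begin{equation}\label{good2}
\int_{1/2}^1\|K_E\|_4^4\,dE\le T^{2L+2-Q+o(1)},\qquad
\frac1T\int_0^\infty e^{-t/T}\|\mathcal K_t\|_4^4\,dt\le T^{2L-Q+o(1)} .
\end{equation}
The probability space does not depend on $T$. By the reverse Fatou lemma, with positive probability \eqref{good1} and \eqref{good2} hold together for infinitely many $T$. We fix such a choice of the parameters, and hence of $B$, and let $T\to\infty$ along the corresponding sequence.

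(a) Let $U_t$ be the $(0,L)$ block of $e^{-itB}$. Since $R_E=i\int_0^\infty e^{-t/T}e^{itE}U_t\,dt$, we have
\[
\mathcal C=i\int_0^\infty e^{-t/T}\langle U_t,\mathcal K_t\rangle\,dt .
\]
By H\"older's inequality and \eqref{good2},
\[
|\mathcal C|\le\int_0^\infty e^{-t/T}\|U_t\|_{4/3}\|\mathcal K_t\|_4\,dt\le T^{1+\tau+\frac L2-\frac Q4+o(1)} .
\]
Comparison with \eqref{good1} gives $\tau\ge Q/4-1/(4\nu)$.

(b) The spectral theorem gives $\int_\R\|R_E\|_2^2\,dE\le CT$. Also $\|R_E\|_{4/3}\le\|R_E\|_1^{1/2}\|R_E\|_2^{1/2}$. Hence
\[
|\mathcal C|\le CT^{\tau/2}\Big(\int_{1/2}^1\|R_E\|_2^2\,dE\Big)^{1/4}\Big(\int_{1/2}^1\|K_E\|_4^4\,dE\Big)^{1/4}
\le T^{\frac\tau2+\frac34+\frac L2-\frac Q4+o(1)} .
\]
Comparison with \eqref{good1} gives $\tau\ge(Q+1)/2-1/(2\nu)$. \qed

\section{Applications to random walks}

We now prove Theorem \ref{main}. Let $\Sigma$ be the group given by Lemma \ref{transfer} for $D=4m+4$. It depends only on $\Gamma$ and the Heisenberg factor. For part (i) choose an integer $\nu\ge1/(2\delta)$, and for part (ii) choose $\nu=\infty$. Extend the element $B$ of Theorem \ref{core} by zero from $N$ to the product of $\Gamma$ and the Heisenberg factor. Let $\mu$ and $c_0$ be given by Lemma \ref{transfer}.

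\subsection{Schr\"odinger groups}
For $1\le p\le2$ put
\[
\tilde\tau_p=\limsup_{t\to\infty}\frac{\log\|e^{-it\mu}\|_p}{\log t}.
\]
Since $e^{-it\mu}$ is the image of the point mass at the identity under $e^{-itA}$, and $\mu$ is real, we have $0\le\tilde\tau_p\le\tau_p(\mu)\le Q\sigma_p$. By H\"older's inequality $\tilde\tau_p$ is a convex function of $1/p$. So $Q\sigma_p-\tilde\tau_p$ is a non-negative concave function of $1/p\in[1/2,1]$.

By Lemma \ref{transfer} and Theorem \ref{core}(a), its value at the midpoint $1/p=3/4$ is at most $1/(4\nu)$. A non-negative concave function on an interval is at most twice its value at the midpoint. Hence
\[
\tau_p(\mu)\ge Q\sigma_p-\frac1{2\nu},\qquad1\le p\le2 .
\]
The range $p>2$ follows by duality.

\subsection{Spectral multipliers}
By duality it suffices to consider $p\le2$. Suppose that $F(A)$ is bounded on $\ell^p$ for every $F\in W^{s,\infty}$. The closed graph theorem gives $\|F(A)\|_{p\to p}\le C\|F\|_{W^{s,\infty}}$. Take $F(\lambda)=\eta(\lambda)e^{it\lambda}$, where $\eta\in C_c^\infty(\R)$ equals one on $[-1,1]$. This gives $\tau_p(\mu)\le s$. Together with \eqref{up2}, we obtain
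\[
\tau_p(\mu)\le s_p(\mu)\le Q\sigma_p .
\]

\subsection{Bochner--Riesz means}
For $\kappa\ge0$, $\lambda\ge0$ and non-real $\zeta$, the beta integral gives
\[
\frac1{\lambda-\zeta}=(\kappa+1)\int_0^\infty\Big(1-\frac\lambda R\Big)_+^\kappa\frac{R^\kappa}{(R-\zeta)^{\kappa+2}}\,dR .
\]
Suppose that the Bochner--Riesz means of order $\kappa$ are uniformly bounded on $\ell^1$. Then
\[
\|(I-A-\zeta)^{-1}\|_{1\to1}\le C|\operatorname{Im}\zeta|^{-\kappa-1}
\]
for $\zeta$ in a bounded set. Take $\zeta=1-c_0(E+i/T)$. By Lemma \ref{transfer}, the hypothesis of Theorem \ref{core}(b) holds with $\tau=\kappa+1$. Therefore $\kappa\ge(Q-1)/2-1/(2\nu)$. This completes the proof of Theorem \ref{main}. \qed

\subsection{The Mihlin--H\"ormander theorem}
For a finitely supported admissible measure, the theorem of Alexopoulos \cite{A1,A2} applies to bounded functions $F$ supported in $[0,1/2]$ that satisfy
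\begin{equation}\label{MH}
\sup_{0<t\le1}\|\eta F(t\,\cdot)\|_{W^{s,\infty}}<\infty ,
\end{equation}
where $\eta\in C_c^\infty(0,\infty)$ is a fixed non-trivial cutoff equal to one on $[1,2]$. If $s>Q/2$, it gives the boundedness of $F(I-A)$ on $\ell^p$ for $1<p<\infty$.

\begin{coro}\label{cor}
Let $G$ be as in Theorem \ref{main} and let $0<s<Q/2$. There are a finitely supported admissible measure on $G$, an exponent $p\in(1,2)$, and a bounded function $F$ supported in $[0,1/2]$ and satisfying \eqref{MH}, such that $F(I-A)$ is unbounded on $\ell^p(G)$. In particular, $F(I-A)$ is not of weak type $(1,1)$.
\end{coro}

\begin{proof}
Choose $p\in(1,2)$ and $\delta>0$ with $s<Q\sigma_p-\delta$, and take $\mu$ from Theorem \ref{main}(i). Replace $A$ by $(7I+A)/8$. This does not change $s_p(\mu)$, and it puts the spectrum of $I-A$ in $[0,1/4]$. There is $F_0\in W^{s,\infty}$ with $F_0(I-A)$ unbounded on $\ell^p$. Multiply $F_0$ by a smooth cutoff that equals one on $[0,1/4]$ and vanishes beyond $1/2$, and restrict it to $[0,\infty)$. The resulting function $F$ satisfies \eqref{MH}. The last assertion follows by interpolation with the $\ell^2$ bound.
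\end{proof}

\begin{remark}
Random walks can require more derivatives than the sub-Laplacian on torsion-free groups too. The group $\Sigma$ is a quotient of $\HH_1$. So for $k\ge2$, a measure from Theorem \ref{main}(i) on $\HH_1^{k-1}\times\Sigma$ lifts to a finitely supported admissible measure $\mu'$ on $\HH_1^k$. Passing to a quotient does not increase $\ell^1$ norms, and hence $s_1(\mu')\ge2(k-1)-\delta$. For $k\ge5$ and small $\delta$ this exceeds $3k/2$, the critical index of the standard sub-Laplacian on the product of $k$ Heisenberg Lie groups \cite{He,MMN}.
\end{remark}

\begin{remark}
Two questions remain open here. The first is whether the supremum of $s_1(\mu)$ over finitely supported admissible measures equals $Q/2$ on every group of polynomial growth, and in particular on $\HH_1$ itself. The second is whether a single finitely supported measure attains the value $Q/2$ on the groups of Theorem \ref{main}.
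\end{remark}

\begin{thebibliography}{99}

\bibitem{A1} G. Alexopoulos, Spectral multipliers on discrete groups. \emph{Bull. London Math. Soc.} 33 (2001), 417--424.

\bibitem{A2} G. Alexopoulos, Spectral multipliers for Markov chains. \emph{J. Math. Soc. Japan} 56 (2004), 833--852.

\bibitem{ABNVW} A. Ambainis, E. Bach, A. Nayak, A. Vishwanath and J. Watrous, One-dimensional quantum walks. \emph{Proc. 33rd ACM Symposium on Theory of Computing} (2001), 37--49.

\bibitem{Ba} H. Bass, The degree of polynomial growth of finitely generated nilpotent groups. \emph{Proc. London Math. Soc.} 25 (1972), 603--614.

\bibitem{COSY} P. Chen, E.M. Ouhabaz, A. Sikora and L. Yan, Sharp spectral multipliers without semigroup framework and application to random walks. arXiv:1902.11002.

\bibitem{Ch} M. Christ, $L^p$ bounds for spectral multipliers on nilpotent groups. \emph{Trans. Amer. Math. Soc.} 328 (1991), 73--81.

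\bibitem{Di} J. Dixmier, Op\'erateurs de rang fini dans les repr\'esentations unitaires. \emph{Publ. Math. IH\'ES} 6 (1960), 13--25.

\bibitem{DOS} X.T. Duong, E.M. Ouhabaz and A. Sikora, Plancherel-type estimates and sharp spectral multipliers. \emph{J. Funct. Anal.} 196 (2002), 443--485.

\bibitem{Fe} R.P. Feynman, Quantum mechanical computers. \emph{Found. Phys.} 16 (1986), 507--531.

\bibitem{Gr} M. Gromov, Groups of polynomial growth and expanding maps. \emph{Publ. Math. IH\'ES} 53 (1981), 53--78.

\bibitem{HY} Z. Han and Z. Yang, A sharp spectral multiplier theorem on the Engel group. arXiv:2610.08976.

\bibitem{He} W. Hebisch, Multiplier theorem on generalized Heisenberg groups. \emph{Colloq. Math.} 65 (1993), 231--239.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}. Springer, 1983.

\bibitem{IMMS} A.D. Ionescu, \'A. Magyar, M. Mirek and T.Z. Szarek, Polynomial averages and pointwise ergodic theorems on nilpotent groups. \emph{Invent. Math.} 231 (2023), 1023--1140.

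\bibitem{Ka} T. Kato, Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.} 162 (1966), 258--279.

\bibitem{MM} A. Martini and D. M\"uller, Spectral multipliers on 2-step groups: topological versus homogeneous dimension. \emph{Geom. Funct. Anal.} 26 (2016), 680--702.

\bibitem{MMN} A. Martini, D. M\"uller and S. Nicolussi Golo, Spectral multipliers and wave equation for sub-Laplacians: lower regularity bounds of Euclidean type. \emph{J. Eur. Math. Soc.} 25 (2023), 785--843.

\bibitem{MaMe} G. Mauceri and S. Meda, Vector-valued multipliers on stratified groups. \emph{Rev. Mat. Iberoamericana} 6 (1990), 141--154.

\bibitem{MNSS} D. M\"uller, L. Niedorf, A. Seeger and B. Stovall, Bochner--Riesz means on the Heisenberg group. arXiv:2607.02189.

\bibitem{MS} D. M\"uller and E.M. Stein, On spectral multipliers for Heisenberg and related groups. \emph{J. Math. Pures Appl.} 73 (1994), 413--440.

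\bibitem{vH} L. van Hove, Quantum-mechanical perturbations giving rise to a statistical transport equation. \emph{Physica} 21 (1955), 517--540.

\bibitem{Zy} A. Zygmund, On Fourier coefficients and transforms of functions of two variables. \emph{Studia Math.} 50 (1974), 189--201.

\end{thebibliography}

\end{document}
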